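\documentclass{amsart}
\usepackage[hmargin=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\Z{{\mathbb Z}}
\newcommand\BB{{\mathcal B}}
\newcommand\EE{{\mathcal E}}
\newcommand\VV{{\mathcal V}}
\newcommand\eps{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\jv{\langle v\rangle}
\newcommand\ab{{\bar a}}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A direct energy method for the Landau equation]{A direct energy method for the Landau equation near Maxwellians with very soft and Coulomb potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

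\begin{abstract}
We give a short proof of the stability theorem of Carrapatoso and Mischler for the Landau equation on the torus in $H^2_xL^2_v(m)$, with very soft or Coulomb potentials. We replace $m$ by an equivalent weight which is an inverse Gaussian on a large ball. One energy inequality then gives both global existence and decay, without semigroup estimates, hypoelliptic regularization or a Caflisch decomposition. Existence, uniqueness, the uniform bound and the decay rate are obtained for all the weights of the original theorem. Its remaining assertion, a time-integrated bound, is proved for exponential weights and for $m=\jv^k$ with $k\ge(7+|\gamma|)/2$. For smaller $k$ we show that this bound is false, and we prove a corrected one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Landau equation}
Let $F(t,x,v)$ be the density of a plasma, with positions in $\T^3=\R^3/\Z^3$ and velocities in $\R^3$. We study the Cauchy problem
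\begin{equation}\label{landau}
\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad F(0)=F_0,
\end{equation}
where, with $\nabla$ and $*$ acting in the velocity variable,
\[
Q(f,g)=\nabla\cdot\{(a*f)\nabla g-(b*f)g\},\qquad
a(z)=|z|^{\gamma+2}\Big(I-\frac{z\otimes z}{|z|^2}\Big),\qquad b=\nabla\cdot a=-2|z|^\gamma z .
\]
We always assume $-3\le\gamma<-2$. The value $\gamma=-3$ is the Coulomb case.

Every Maxwellian $M$ satisfies $Q(M,M)=0$, and $Q(F,F)$ is orthogonal to the collision invariants
\[
e=(e_0,\dots,e_4)=\big(1,v_1,v_2,v_3,(|v|^2-3)/\sqrt6\big).
\]
These are orthonormal in $L^2(\mu\,dv)$, where $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. We call $F_0$ \emph{normalized} if $\iint(F_0-\mu)\,e\,dx\,dv=0$.

\subsection{Main results}
Let $\jv=(1+|v|^2)^{1/2}$. As in \cite{CM}, the weight is either
\begin{equation}\label{m}
\begin{aligned}
&m=\jv^k&&\text{with } k>7/2,\quad\text{or}\\
&m=e^{\kappa\jv^s}&&\text{with } 0<s<2,\ \kappa>0,\ \text{ or with } s=2,\ 0<\kappa<1/2 .
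\end{aligned}
\end{equation}
Put $\sigma=0$ in the first case and $\sigma=s$ in the second. For $\zeta\in\R^3$, let $\zeta^\parallel$ and $\zeta^\perp$ be its components along $v$ and orthogonal to $v$, and let $\widetilde\nabla f=(\nabla f)^\parallel+\jv(\nabla f)^\perp$. The energy and dissipation norms are
\[
\|f\|_X=\|mf\|_{H^2_xL^2_v},\qquad
\|f\|_Y^2=\|\jv^{\frac{\gamma+\sigma}2}mf\|_{H^2_xL^2_v}^2+\|\jv^{\frac\gamma2}\widetilde\nabla(mf)\|_{H^2_xL^2_v}^2 .
\]
A \emph{weak solution} on $[0,T]$ is a distributional solution of \eqref{landau} with $F-\mu\in L^\infty(0,T;X)\cap L^2(0,T;Y)$. It is \emph{global} if this holds for every $T$. Finally, set $k_*=(7+|\gamma|)/2$.

\begin{thm}\label{main}
Let $m$ satisfy \eqref{m}. There are $\eps_0,C,\lambda>0$ with the following property. If $F_0$ is normalized and $\eps:=\|F_0-\mu\|_X\le\eps_0$, then \eqref{landau} has a unique global weak solution $F$, which is nonnegative if $F_0$ is. There are Maxwellians $M(t)$, independent of $x$, such that
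\begin{equation}\label{bound}
\sup_{t\ge0}\|F(t)-\mu\|_X^2+\int_0^\infty\|F(t)-M(t)\|_Y^2\,dt\le C\eps^2 .
\end{equation}
For all $t\ge0$,
\begin{equation}\label{decay}
\|F(t)-\mu\|_{H^2_xL^2_v}\le C\eps
\begin{cases}\la t\ra^{-(k-7/2)/|\gamma|}&\text{if } m=\jv^k,\\ e^{-\lambda t^{s/|\gamma|}}&\text{if } m=e^{\kappa\jv^s}.\end{cases}
\end{equation}
If $m$ is exponential, or if $m=\jv^k$ with $k\ge k_*$, then also
\begin{equation}\label{integrated}
\int_0^\infty\|F(t)-\mu\|_Y^2\,dt\le C\eps^2 .
\end{equation}
\end{thm}

This is Theorem 1.1 of Carrapatoso and Mischler \cite{CM} (we refer to the arXiv text), with two differences. First, their polynomial rate is $\la t\ra^{-(k-k')/|\gamma|}$ for any $k'\in(7/2,k)$, and \eqref{decay} reaches the endpoint $k'=7/2$. Second, they assert \eqref{integrated} for every $k>7/2$. We do not prove this for $k<k_*$, because it is false there.

\begin{prop}\label{counter}
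Let $m=\jv^k$ with $7/2<k<k_*$, and let $0<\eps\le\eps_0$. The quantity
\[
\int_0^\infty\!\!\int_{\T^3}\int_{|v|<1}|F-\mu|^2\,dv\,dx\,dt
\]
is unbounded as $F_0$ ranges over the positive, normalized, spatially homogeneous data with $\|F_0-\mu\|_X\le\eps$.
\end{prop}

Thus Theorem \ref{main} contains every assertion of \cite[Theorem 1.1]{CM} on the whole range where that assertion is true. In the Coulomb case the exceptional range is $7/2<k<5$. In that range the energy $\iint f|v|^2$ is not continuous on $Y$, whereas \cite[Section 3]{CM} uses the projection onto the collision invariants in such norms.

\smallskip
We now recall earlier work. Guo \cite{Guo} proved the stability of $\mu$ by an energy method in high Sobolev norms with the weight $\mu^{-1/2}$, and Strain and Guo \cite{SG} obtained stretched exponential decay. Slower tails have been reached in two ways.

The first is the enlargement method of Gualdani, Mischler and Mouhot \cite{GMM}. It was applied to the Landau equation in \cite{CTW,CM}, and to the Vlasov--Poisson--Landau system, for large $k$, in \cite{CDL}. One splits the linearized operator, transfers decay from the Gaussian space by Duhamel formulas, proves regularization estimates, and builds a norm from the semigroup.

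The second goes back to Caflisch \cite{Caf}. One splits the unknown into a polynomially decaying part and a Gaussian part, and estimates the resulting coupled system. See Duan and Li \cite{DuLi} and the references there for the non-cutoff Boltzmann equation. For that equation, the sharpness of the decay rates is studied in \cite{CHJ}.

\subsection{Overview of the proof}
In $L^2(m)$, the linearized operator $L=Q(\mu,\cdot)+Q(\cdot,\mu)$ is dissipative only up to a lower order term with a large constant. Both methods above are designed to handle this term. We choose the norm so that it does not appear.

\smallskip
\emph{A weight with a Gaussian core.} We keep $m$ for $|v|\ge R$ and continue it by a multiple of $\mu^{-1/2}$ for $|v|\le R$. The new norm is equivalent to the old one. Inside the ball, the classical coercivity estimate applies. Outside, $Q(\mu,\cdot)$ is dissipative and $Q(\cdot,\mu)$ is negligible. The total error is $O(1/R)$ times the dissipation (Proposition \ref{coer}). Weights that are Gaussian only in a core region were used by Gallay \cite{Gal} for viscous vortices.

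\smallskip
\emph{Free transport damps moments.} To control the kernel of $L$ we add a corrector to the energy, as is usual in hypocoercivity \cite{DMS}. Ours is the time integral of the squared moments along the free flow. It resembles the semigroup norm of \cite{CM}, but it is explicit. One integration by parts and the Plancherel identity behind velocity averaging \cite{GLPS} replace the macroscopic equations (Lemma \ref{transport}).

\smallskip
\emph{A moving Maxwellian.} We write $F=M(t)+g$ and let $M(t)$ absorb the spatially averaged moments of $g$ through an ordinary differential equation. This is a form of the standard modulation argument; compare \cite{LYY}. The conservation laws then enter only to bound $M(t)-\mu$, which is what allows every $k>7/2$.

\smallskip
The resulting inequality (Proposition \ref{stab}) holds uniformly for a class of weights that may depend on time. The decay rates follow by choosing the weight. Time-dependent velocity weights are a familiar device, see \cite{DYZ}. The trilinear estimate of Section \ref{sec:nonlin} is a variant of the one in \cite[Section 4]{CM}, and we prove it in full. The only results we import are the classical facts in Section \ref{sec:known} and Lions' theorem, recalled in Section \ref{sec:local}.

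\subsection{Notations and definitions}
We write $B_r=\{|v|<r\}$, $\|f\|_{L^2_j}=\|\jv^jf\|_{L^2}$ and $\|f\|_{H^1_j}=\|\jv^jf\|_{H^1}$. The Fourier coefficients of $g$ in $x$ are $g_\xi$, $\xi\in2\pi\Z^3$, and $\bar g=\int g\,dx$. We fix two numbers
\[
\tfrac{7+\gamma}2<\ell<\tfrac72,\qquad \tfrac12<\vartheta<1,\qquad\text{with }\vartheta>2\kappa\text{ if }\sigma=2 .
\]
Note that $\ell>2$. For Theorem \ref{main} one may take $\ell=3$. In Sections \ref{sec:lin}--\ref{sec:nonlin}, the positive constants $c,C$ and those implied by $\lesssim$ and $\approx$ may depend on $\gamma,m,\ell,\vartheta$. They never depend on the radius $R$ or on the weight $w$ introduced below. Estimates for real functions extend to complex ones by taking real and imaginary parts.

\subsection{Structure of the paper}
Section \ref{sec:lin} treats the collision operator $L$, Section \ref{sec:hypo} the transport term, and Section \ref{sec:nonlin} the quadratic term. Theorem \ref{main} is proved in Section \ref{sec:stab} and Proposition \ref{counter} in Section \ref{sec:counter}.

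\section{Linearized operator}\label{sec:lin}

\subsection{Known results}\label{sec:known}
Let $\ab=a*\mu$, $\bar b=b*\mu$ and $|\zeta|_\ab^2=\ab\zeta\cdot\zeta$. Since $a(z)z=0$, we have $\bar b=-\ab v$. Moreover $\nabla\cdot b=-2(\gamma+3)|z|^\gamma$ if $\gamma>-3$, and $\nabla\cdot b=-8\pi\delta_0$ if $\gamma=-3$. Convolution with $\mu$ gives the standard estimates \cite{DL,Guo}
\begin{gather}
|\zeta|_\ab^2\approx\jv^\gamma|\zeta^\parallel|^2+\jv^{\gamma+2}|\zeta^\perp|^2,\label{abar}\\
|v|^{-\gamma-2}\,|v|_\ab^2\to2,\qquad|v|^{-\gamma}\,\nabla\cdot\bar b\to-2(\gamma+3)\qquad\text{as }|v|\to\infty.\label{asymp}
\end{gather}
The operator $L$ vanishes on the functions $e_i\mu$. Let $\Pi u=\sum_i(\int ue_i)\,e_i\mu$. Guo's coercivity estimate (\cite{Guo}; see \cite[Theorem 1.2]{MS} for a constructive proof) states that
\begin{equation}\label{guo}
-\int(Lu)\,u\,\mu^{-1}\ge c\int\big(|\nabla G|_\ab^2+\jv^{\gamma+2}G^2\big),\qquad G=\mu^{-1/2}(u-\Pi u).
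\end{equation}
We use it only for compactly supported $u\in H^1$.

\subsection{Preliminaries}
Let $R\ge2$ be so large that $\ell\jv^{-2}\le1-\vartheta$ for $|v|\ge R/2$. An \emph{$R$-weight} is a positive, radial, locally Lipschitz function $w$ such that $\nabla w=\theta(v)\,w\,v$ with
\[
\theta=\tfrac12\quad\text{for }|v|<R,\qquad\ell\jv^{-2}\le\theta\le\vartheta\quad\text{for }|v|>R .
\]
Until Section \ref{sec:stab}, $w$ is an $R$-weight with $w(0)=1$. Thus $w=e^{|v|^2/4}$ on $B_R$, and $w\jv^{-\ell}$ is nondecreasing in $|v|$ for $|v|\ge R/2$. Hence
\begin{equation}\label{wsize}
\jv^\ell\lesssim w\le e^{\vartheta|v|^2/2}\quad\text{on }\R^3,\qquad\jv^\ell\lesssim R^{-1}w\quad\text{for }|v|\ge R/2 .
\end{equation}
For functions $u,h$ of $v$ we write $U=wu$, $H=wh$, and
\[
\la u,h\ra_w=\int U\overline H,\qquad\|u\|_w=\|U\|_{L^2},\qquad
\|u\|_*^2=\int\big(|\nabla U|_\ab^2+\theta\jv^{\gamma+2}|U|^2\big).
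\]
Compactly supported smooth functions are dense for the norm $\|\cdot\|_w+\|\cdot\|_*$, so it suffices to compute with them. Since $\jv^{-2}\lesssim\theta\le1$,
\begin{equation}\label{star}
\|u\|_{H^1(B_1)}+\|u\|_{L^2_{\ell+\gamma/2}}+\|\jv^{\gamma/2}U\|_{L^2}+\big\||\nabla U\pm\theta vU|_\ab\big\|_{L^2}\lesssim\|u\|_* .
\end{equation}
If $\|S\|_{*'}=\sup\{|\la S,h\ra_w|:\|h\|_*\le1\}$, then $\|S\|_{H^{-1}(B_1)}\lesssim\|S\|_{*'}$.

For rapidly decaying $N(v)$, put $[N]=\sup_v e^{(1+\vartheta)|v|^2/4}(|N|+|\nabla N|)$. Then $[e_i\mu]<\infty$, and by \eqref{wsize},
\begin{equation}\label{gauss}
w\,(|N|+|\nabla N|)\le[N]\,e^{-(1-\vartheta)|v|^2/4},\qquad\|N\|_*+\|N\|_{*'}\lesssim[N].
\end{equation}

Integration by parts gives
\begin{equation}\label{form}
\la Q(f,u),h\ra_w=-\int\big\{(a*f)(\nabla U-\theta vU)-(b*f)U\big\}\cdot(\nabla H+\theta vH).
\end{equation}
For $h=u$ the mixed terms containing $a*f$ cancel, and a second integration by parts gives
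\begin{equation}\label{diag}
\la Q(f,u),u\ra_w=-\int(a*f)\nabla U\cdot\nabla U+\int\Big\{\theta^2(a*f)v\cdot v+\theta\,(b*f)\cdot v-\tfrac12\nabla\cdot(b*f)\Big\}U^2 .
\end{equation}
No derivative of $\theta$ appears, so its jump at $|v|=R$ is harmless.

\begin{lem}\label{conv}
For $q>7/2$ and $j>2$,
\[
|(a*f)\zeta\cdot\zeta'|\lesssim\|f\|_{L^2_q}|\zeta|_\ab|\zeta'|_\ab,\qquad
|b*f|\lesssim\jv^{\gamma+1}\|f\|_{H^1_j},\qquad
|\nabla\cdot(b*N)|\lesssim\jv^\gamma[N].
\]
\end{lem}

\begin{proof}
Let $1\le r<\infty$ and $0\le\alpha r<3<nr$. Splitting according to whether $|v-v_*|\le\jv/2$, we find $\int|v-v_*|^{-\alpha r}\la v_*\ra^{-nr}dv_*\lesssim\jv^{-\alpha r}$. By H\"older's inequality,
\begin{equation}\label{holder}
|\cdot|^{-\alpha}*|f|\lesssim\jv^{-\alpha}\|\jv^nf\|_{L^{r'}} .
\end{equation}
The third estimate is the case $r=1$, and is obvious if $\gamma=-3$. For the second, take $n=j$ and $r<3/2$ close to $3/2$, and use $H^1\subset L^{r'}$.

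For the first, note that $a(v-v_*)v\cdot v=a(v-v_*)v_*\cdot v_*$. So \eqref{holder} with $r=2$ and $n=q-2$ gives
\[
|a|*|f|+(a*|f|)v\cdot v\lesssim|\cdot|^{\gamma+2}*(\jv^2|f|)\lesssim\jv^{\gamma+2}\|f\|_{L^2_q}.
\]
Applying this to $\zeta^\parallel$ and $\zeta^\perp$ and using \eqref{abar}, we get $(a*|f|)\zeta\cdot\zeta\lesssim\|f\|_{L^2_q}|\zeta|_\ab^2$. Since $a\ge0$, the Cauchy--Schwarz inequality concludes.
\end{proof}

\begin{lem}\label{lemN}
We have
\begin{align}
|\la Q(N,u),u\ra_w|&\lesssim[N]\,\|u\|_*^2\qquad(u\text{ real}),\label{N1}\\
|\la Q(u,N),h\ra_w|&\lesssim[N]\,\|u\|_{L^2_{\ell+\gamma/2}}\|h\|_*,\label{N2}\\
\|Q(N,u)+Q(u,N)\|_{H^{-1}(B_1)}&\lesssim[N]\,\|u\|_* .\label{N3}
\end{align}
If $h=0$ on $B_{R/2}$, then \eqref{N2} holds with an extra factor $R^{-1}$.
\end{lem}

\begin{proof}
Estimate \eqref{N1} follows from \eqref{diag} and Lemma \ref{conv}. By \eqref{form}, \eqref{abar}, \eqref{star} and \eqref{gauss}, the left side of \eqref{N2} is at most
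\[
C[N]\,\big\|\jv^{-\gamma/2}e^{-(1-\vartheta)|v|^2/4}(|a*u|+|b*u|)\big\|_{L^2(\operatorname{supp}h)}\|h\|_* .
\]
Now $|a|+|b|\lesssim K+\la z\ra^{\gamma+2}$ with $K=|z|^{-2}\mathbf 1_{|z|<1}\in L^1$. We have $\|K*|u|\|_{L^2}\lesssim\|u\|_{L^2}$ and
\[
\la\cdot\ra^{\gamma+2}*|u|\lesssim\jv\int\la v_*\ra^{\gamma+2}|u(v_*)|\,dv_*\lesssim\jv\,\|u\|_{L^2_{\ell+\gamma/2}},
\]
because $\ell>(7+\gamma)/2$. This proves \eqref{N2}, and the Gaussian factor provides the gain $R^{-1}$. Finally, \eqref{N3} follows from \eqref{N2} and \eqref{star}, since $a*N$ and $b*N$ are bounded by $C[N]$.
\end{proof}

\subsection{Dissipative properties of $L$}
The functions $e_i\mu$ are linearly independent on $B_1$. We can therefore fix real $\varphi=(\varphi_0,\dots,\varphi_4)\in C_c^\infty(B_1)$ with $\int\varphi_i\,e_j\mu=\delta_{ij}$. Set
\[
\beta(u)=\int u\,\varphi\,dv,\qquad Pu=\sum_i\beta_i(u)\,e_i\mu .
\]
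Then $P$ is a projection with the same range as $\Pi$, and $\|Pu\|_*\lesssim|\beta(u)|\lesssim\|u\|_{L^2(B_1)}$.

\begin{prop}\label{coer}
For $R$ large enough,
\[
\re\la Lu,u\ra_w\le-c\,\|u-Pu\|_*^2+CR^{-1}\|u\|_*^2 .
\]
\end{prop}

\begin{proof}
We may take $u$ real. By \eqref{diag}, $\la Q(\mu,u),u\ra_w=-\BB(U,U)$, where
\[
\BB(U,H)=\int(\ab\nabla U\cdot\nabla H+VUH),\qquad V=\theta(1-\theta)|v|_\ab^2+\tfrac12\nabla\cdot\bar b .
\]
For $|v|\ge R/2$ we have $\theta(1-\theta)\ge\ell\jv^{-2}(1-\ell\jv^{-2})$. Since $\ell>2$ and $\gamma+3<1$, \eqref{asymp} shows that, for large $R$, the first term of $V$ is at least $3|v|^\gamma$ there and the second is at least $-|v|^\gamma$. Hence
\begin{equation}\label{Vpos}
V\gtrsim\theta\jv^{\gamma+2}\qquad\text{for }|v|\ge R/2 .
\end{equation}

Let $\chi=\chi_R$ be a smooth radial cutoff, equal to $1$ on $B_{R/2}$ and supported in $B_R$, with $0\le\chi\le1$ and $|\nabla\chi|\lesssim R^{-1}$. By \eqref{abar}, $|\nabla\chi|_\ab\lesssim R^{-1}\jv^{\gamma/2}$. Put $u_1=\chi u$ and $u_2=u-u_1$, so that $\|u_i\|_*\lesssim\|u\|_*$. Then
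\[
\la Lu,u\ra_w=\la Lu_1,u_1\ra_w-\BB(U_2,U_2)-2\BB(U_1,U_2)+\la Q(u_2,\mu),u\ra_w+\la Q(u_1,\mu),u_2\ra_w .
\]

\emph{Step 1. The last four terms.} By \eqref{Vpos}, $\BB(U_2,U_2)\gtrsim\|u_2\|_*^2$ and
\begin{align*}
\BB(U_1,U_2)&=\int\Big\{\chi(1-\chi)\big(|\nabla U|_\ab^2+VU^2\big)+(1-2\chi)U\,\ab\nabla\chi\cdot\nabla U-|\nabla\chi|_\ab^2U^2\Big\}\\
&\ge-CR^{-1}\|u\|_*^2 .
\end{align*}
By \eqref{wsize}, $\|u_2\|_{L^2_{\ell+\gamma/2}}\lesssim R^{-1}\|u\|_*$. So Lemma \ref{lemN} bounds the last two terms by $CR^{-1}\|u\|_*^2$.

\emph{Step 2. The first term.} Let $\|\cdot\|_\circ$ denote the norm $\|\cdot\|_*$ for the weight $e^{|v|^2/4}$, which equals $w$ on the support of $u_1$. We have $I-P=(I-P)(I-\Pi)$, $P$ is bounded for $\|\cdot\|_\circ$, and $Pu_1=Pu$. So \eqref{guo} gives
\[
-\la Lu_1,u_1\ra_w\gtrsim\|u_1-\Pi u_1\|_\circ^2\gtrsim\|u_1-Pu\|_\circ^2 .
\]
The integrands of $\|\cdot\|_\circ^2$ and $\|\cdot\|_*^2$ agree on $B_R$. Outside $B_R$ we have $u_1-Pu=-Pu$. By \eqref{gauss},
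\[
\|u_1-Pu\|_*^2\le\|u_1-Pu\|_\circ^2+CR^{-1}|\beta(u)|^2 .
\]
Since $u-Pu=(u_1-Pu)+u_2$, the proposition follows.
\end{proof}

\section{The transport term}\label{sec:hypo}

For $\xi\in2\pi\Z^3\setminus\{0\}$ and $0<\eta\le1$, define
\[
\beta^y(u)=\int e^{-iy\,v\cdot\xi/|\xi|}\,u\,\varphi\,dv,\qquad
I_\xi(u,h)=\frac1{|\xi|}\int_0^\infty e^{-\eta y}\,\beta^y(u)\cdot\overline{\beta^y(h)}\,dy .
\]
We also set $I_0=0$.

\begin{lem}\label{transport}
For $\xi\ne0$ we have $0\le I_\xi(u,u)\lesssim\|u\|_{L^2(B_1)}^2$, and
\begin{align}
|I_\xi(S,u)|&\le C_\eta\|S\|_{H^{-1}(B_1)}\|u\|_{L^2(B_1)},\label{I1}\\
2\re I_\xi(-i\xi\cdot v\,u,u)&\le-|\beta(u)|^2+C\eta\|u\|_{L^2(B_1)}^2 .\label{I2}
\end{align}
\end{lem}

\begin{proof}
The function $y\mapsto\beta^y(u)$ is the one-dimensional Fourier transform of the integral of $u\varphi$ over the planes orthogonal to $\xi$. By the Plancherel and Cauchy--Schwarz inequalities,
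\[
\int_\R|\beta^y(u)|^2\,dy\lesssim\|u\|_{L^2(B_1)}^2 .
\]
This gives the first claim. Estimate \eqref{I1} follows from $|\beta^y(S)|\lesssim(1+y)\|S\|_{H^{-1}(B_1)}$. Finally, $\beta^y(-i\xi\cdot v\,u)=|\xi|\,\partial_y\beta^y(u)$, so the left side of \eqref{I2} equals
\[
\int_0^\infty e^{-\eta y}\,\partial_y|\beta^y(u)|^2\,dy=-|\beta(u)|^2+\eta\int_0^\infty e^{-\eta y}|\beta^y(u)|^2\,dy .\qedhere
\]
\end{proof}

Transport does not act on the mode $\xi=0$. There we use a damping term $-\delta P$, which will come from the motion of the Maxwellian.

\begin{prop}\label{hypo}
There are $\eta,\delta,c>0$ such that, for all large $R$ and all $\xi\in2\pi\Z^3$,
\[
D_\xi(u):=\re\big\{\la Lu-\delta\mathbf 1_{\xi=0}Pu,u\ra_w+\delta I_\xi(Lu-i\xi\cdot v\,u,u)\big\}\le-c\|u\|_*^2 .
\]
\end{prop}

\begin{proof}
Let $\tilde u=u-Pu$. By \eqref{N3}, $\|Lu\|_{H^{-1}(B_1)}=\|L\tilde u\|_{H^{-1}(B_1)}\lesssim\|\tilde u\|_*$. By \eqref{gauss},
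\[
\re\la Pu,u\ra_w=\|Pu\|_w^2+\re\la Pu,\tilde u\ra_w\ge c|\beta(u)|^2-C\|u\|_*\|\tilde u\|_* .
\]
Combining these bounds with Proposition \ref{coer} and Lemma \ref{transport}, we get for every $\xi$
\[
D_\xi(u)\le-c\|\tilde u\|_*^2-c\delta|\beta(u)|^2+C(R^{-1}+\delta\eta)\|u\|_*^2+C_\eta\delta\|u\|_*\|\tilde u\|_* .
\]
Apply Young's inequality to the last term, and use $\|u\|_*^2\lesssim\|\tilde u\|_*^2+|\beta(u)|^2$. For $\delta\le1$ this gives
\[
D_\xi(u)\le-\big(c\delta-C\delta\eta-C_\eta\delta^2-CR^{-1}\big)\|u\|_*^2 .
\]
Choose $\eta$ small, then $\delta$ small, then $R$ large.
\end{proof}

\section{Nonlinear estimates}\label{sec:nonlin}

Let $X_w$, $Y_w$ and $Y_w'$ be the spaces of functions $g(x,v)$ with squared norms $\sum_\xi\la\xi\ra^4\|g_\xi\|^2$, where $\|\cdot\|$ is $\|\cdot\|_w$, $\|\cdot\|_*$ and $\|\cdot\|_{*'}$ respectively. Put $q=k$ if $m$ is polynomial and $q=4$ otherwise, and put $j=q+\gamma/2>2$. Since $m\gtrsim\jv^q$ and $|\nabla m|\lesssim\jv^{\sigma/2}m$,
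\begin{equation}\label{embed}
\|f\|_{H^2_xL^2_q}\lesssim\|f\|_X,\qquad\|f\|_{H^2_xH^1_j}\lesssim\|f\|_Y .
\end{equation}

\begin{lem}\label{lemQ}
For functions of $v$, and for functions of $(x,v)$, respectively,
\begin{align}
\|Q(f,u)\|_{*'}&\lesssim\|f\|_{L^2_q}\|u\|_*+\|f\|_{H^1_j}\|u\|_w,\label{Q1}\\
\|Q(f,g)\|_{Y_w'}&\lesssim\|f\|_X\|g\|_{Y_w}+\|f\|_Y\|g\|_{X_w}.\label{Q2}
\end{align}
\end{lem}

\begin{proof}
We use \eqref{form}, Lemma \ref{conv} and \eqref{star}. The term containing $a*f$ is at most $C\|f\|_{L^2_q}\|u\|_*\|h\|_*$. The term containing $b*f$ is at most
\[
C\|f\|_{H^1_j}\int\jv^{\gamma+1}|U|\,\jv^{-\gamma/2}|\nabla H+\theta vH|_\ab\lesssim\|f\|_{H^1_j}\|u\|_w\|h\|_*,
\]
because $\gamma/2+1<0$. This proves \eqref{Q1}.

Next, $Q(f,g)_\xi=\sum_{\xi'}Q(f_{\xi-\xi'},g_{\xi'})$. The sequences with $\sum\la\xi\ra^4|A_\xi|^2<\infty$ form a convolution algebra, since $H^2(\T^3)$ is an algebra. So \eqref{Q2} follows from \eqref{Q1} and \eqref{embed}.
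\end{proof}

\section{Nonlinear stability}\label{sec:stab}

For a positive radial function $\omega$, define
\[
\omega^R(v)=\omega(v)\quad\text{if }|v|\ge R,\qquad\omega^R(v)=\omega|_{|v|=R}\;e^{(|v|^2-R^2)/4}\quad\text{if }|v|\le R .
\]
For $m$ we have $\nabla m=\theta mv$ with $\theta=k\jv^{-2}$ or $\theta=\kappa s\jv^{s-2}$. So $m^R$ is an $R$-weight for large $R$.

We now fix $\eta$, $\delta$ and $R$ so that this holds, Proposition \ref{hypo} applies, and for $|v|\ge R$,
\begin{equation}\label{Rlarge}
(k+1)\jv^{-2}\le\vartheta\quad\text{if }\sigma=0,\qquad\ell\jv^{-2}+\tfrac12\kappa s\jv^{s-2}\le\vartheta\quad\text{if }\sigma>0 .
\end{equation}
From now on constants may depend on $R$. We drop the normalization $w(0)=1$; the previous estimates apply to $w/w(0)$. By \eqref{abar}, $X=X_{m^R}$ and $Y=Y_{m^R}$ with equivalent norms.

\subsection{Local theory}\label{sec:local}
Give $X$ the scalar product of $X_{m^R}$ and let $\VV=X\cap Y$, so that $\VV\subset X\subset\VV'$. By \eqref{Q2}, $Q:\VV\times\VV\to\VV'$ and $L:\VV\to\VV'$ are bounded. Since $R$ is large, Proposition \ref{coer} gives
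\begin{equation}\label{garding}
\la Lf,f\ra_X\le-c\|f\|_\VV^2+C\|f\|_X^2 .
\end{equation}

We use two standard facts \cite[Chapters 1 and 3]{LM}. First, a function in $L^2(0,T;\VV)\cap H^1(0,T;\VV')$ is continuous in $X$ and satisfies $\frac d{dt}\|f\|_X^2=2\la\partial_tf,f\ra_X$. Second (Lions' theorem), if a bounded operator $A:\VV\to\VV'$ satisfies \eqref{garding}, then $\partial_tf=Af+S$ has a solution in this class for any $f(0)\in X$ and $S\in L^2(0,T;\VV')$.

\begin{lem}\label{energy}
If $f\in L^2(0,T;\VV)$ and $S:=\partial_tf+v\cdot\nabla_xf\in L^2(0,T;\VV')$, then $f\in C([0,T];X)$ and $\frac d{dt}\|f\|_X^2=2\la S,f\ra_X$.
\end{lem}

\begin{proof}
Let $J_n$ be multiplication by the cutoff $\chi_n(v)$, composed with the Fourier truncation to $|\xi|\le n$. It commutes with $\partial_t+v\cdot\nabla_x$ and converges strongly to the identity in $\VV$ and in $\VV'$. The first fact above applies to $J_nf$ and to $J_nf-J_{n'}f$, and the transport term drops out by skew-symmetry. So $(J_nf)$ is a Cauchy sequence in $C([0,T];X)$, and the identity passes to the limit.
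\end{proof}

\begin{lem}\label{local}
There is $\eps_2>0$ such that the following holds, with $f=F-\mu$.
\begin{enumerate}
\item[(i)] If $\|f(0)\|_X\le\eps_2$, there is a weak solution on $[0,1]$ with $\sup_t\|f(t)\|_X\lesssim\|f(0)\|_X$.
\item[(ii)] Every weak solution conserves $\iint Fe\,dx\,dv$.
\item[(iii)] A weak solution with $\sup_t\|f(t)\|_X\le\eps_2$ is the only weak solution with its initial datum. It is nonnegative if $F_0$ is.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Consider $\partial_tf+v\cdot\nabla_xf=Lf+S$ with $S\in L^2(0,1;\VV')$. Replace $v\cdot\nabla_x$ by the bounded skew-symmetric operator $J_n(v\cdot\nabla_x)J_n$, apply Lions' theorem, and take a weak limit. This gives a solution with
\[
\|f\|_Z:=\|f\|_{L^\infty(0,1;X)}+\|f\|_{L^2(0,1;\VV)}\lesssim\|f(0)\|_X+\|S\|_{L^2(0,1;\VV')}.
\]
It is unique by Lemma \ref{energy} and \eqref{garding}. By \eqref{Q2}, $\|Q(f,g)\|_{L^2(0,1;\VV')}\lesssim\|f\|_Z\|g\|_Z$. The contraction principle in a small ball of $Z$ then solves the equation with $S=Q(f,f)$.

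(ii) Since $q>7/2$, the functions $e_i/(m^R)^2$ belong to $\VV$ and may be used as test functions. The identity $\int Q(F,F)e\,dv=0$ extends from $C_c^\infty$ by \eqref{Q1}.

(iii) Let $f'$ be another solution, and suppose that $f=f'$ up to a time $t_0$. Both are continuous in $X$ by Lemma \ref{energy}, so $\|f'\|_X\le2\eps_2$ shortly after $t_0$. The difference $h=f-f'$ solves
\[
\partial_th+v\cdot\nabla_xh=Lh+Q(f,h)+Q(h,f').
\]
For small $\eps_2$, \eqref{garding} and \eqref{Q2} give $\frac d{dt}\|h\|_X^2\lesssim(1+\|f\|_Y^2+\|f'\|_Y^2)\|h\|_X^2$ there. So $h=0$ beyond $t_0$, which proves uniqueness.

For the sign, let $F_-=\max(-F,0)$ and $w=m^R$. Testing the equation with $\chi_n^2F_-w^2$ and letting $n\to\infty$, we get
\[
\frac12\frac d{dt}\int\|F_-\|_w^2\,dx=\int\la Q(\mu+f,F_-),F_-\ra_w\,dx\lesssim(1+\|f\|_Y^2)\int\|F_-\|_w^2\,dx .
\]
Here we used \eqref{diag} for $\mu$, and \eqref{Q1}, \eqref{embed} and $H^2_x\subset L^\infty_x$ for $f$. Gronwall's lemma gives $F_-=0$.
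\end{proof}

\subsection{The stability estimate}
For small $p\in\R^5$, let $M_p$ be the Maxwellian with $\int(M_p-\mu)e\,dv=p$. Since $\vartheta<1$, the map $p\mapsto M_p$ is smooth near $0$ for the norm $[\,\cdot\,]$. Its derivatives at $0$ lie in the span of the $e_i\mu$, so they are determined by their moments. Therefore
\begin{equation}\label{Mp}
[M_p-\mu]+[\partial_{p_i}M_p-e_i\mu]\lesssim|p| .
\end{equation}
Given a weak solution $F$ with normalized datum, and a small $p(0)$, define $p(t)$ and $g(t)$ by
\begin{equation}\label{ode}
F=M_p+g,\qquad\dot p=\delta\,\beta(\bar g).
\end{equation}
This is an ordinary differential equation for $p$, whose right side is $O(\|F-\mu\|_X+|p|)$. By Lemma \ref{local}(ii),
\begin{equation}\label{cons}
p=-\iint g\,e\,dx\,dv,\qquad\text{so}\qquad|p|+\|F-\mu\|_X\lesssim\|g\|_X .
\end{equation}
With $N=M_p-\mu$, the function $g$ solves
\begin{equation}\label{eqg}
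\begin{gathered}
\partial_tg+v\cdot\nabla_xg=Lg-\delta P\bar g+S+Q(g,g),\\
S=Q(N,g)+Q(g,N)+(\delta P\bar g-\partial_tM_p).
\end{gathered}
\end{equation}

Given $0<\nu\le1$, we call a locally Lipschitz function $w(t,v)$ \emph{admissible} if each $w(t,\cdot)$ is an $R$-weight, $w/m$ is bounded on bounded time intervals, and
\begin{equation}\label{adm}
0\le\partial_tw\le\nu\,\theta\jv^{\gamma+2}\,w .
\end{equation}

\begin{prop}\label{stab}
There are $\nu,\eps_1,C>0$ with the following property. If $F$ and $p$ are defined on $[0,T]$ and $\|g\|_X\le\eps_1$ there, then for every admissible $w$ and every $t\le T$,
\begin{equation}\label{key}
\|g(t)\|_{X_{w(t)}}^2+\int_0^t\|g(\tau)\|_{Y_{w(\tau)}}^2\,d\tau\le C\|g(0)\|_{X_{w(0)}}^2 .
\end{equation}
The constants are independent of $T$ and $w$.
\end{prop}

\begin{proof}
Set
\[
\EE=\sum_\xi\la\xi\ra^4\big(\|g_\xi\|_w^2+\delta\,w(t,0)^2\,I_\xi(g_\xi,g_\xi)\big).
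\]
By Lemma \ref{transport}, $\EE\approx\|g\|_{X_w}^2$. Since $|v|_\ab$ is bounded, multiplication by $w/m^R$ is bounded on $\VV$, hence on $\VV'$. So Lemma \ref{energy} applies to $(w/m^R)g$ and justifies differentiating the first part of $\EE$. The second part involves only moments against smooth functions supported in $B_1$.

We estimate $\frac12\EE'$ at a fixed time, and by homogeneity we may assume that $w(t,0)=1$ at that time. By \eqref{eqg} there are four contributions.

\begin{itemize}
\item The transport term and $Lg-\delta P\bar g$ give $\sum\la\xi\ra^4D_\xi(g_\xi)\le-c\|g\|_{Y_w}^2$, by Proposition \ref{hypo}.
\item The time derivative of the weight gives at most $C\nu\|g\|_{Y_w}^2$, by \eqref{adm}.
\item The term $S$ gives at most $C\eps_1\|g\|_{Y_w}^2$. Indeed, \eqref{Mp}--\eqref{cons} yield $[N]\lesssim\eps_1$ and $[\delta P\bar g-\partial_tM_p]\lesssim\eps_1\|\bar g\|_*$. As $N$ does not depend on $x$, we can apply Lemma \ref{lemN}, \eqref{gauss} and \eqref{I1} to each Fourier mode.
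\item The term $Q(g,g)$ gives at most $C(\eps_1\|g\|_{Y_w}+\|g\|_Y\|g\|_{X_w})\|g\|_{Y_w}$, by \eqref{Q2} and \eqref{I1}.
\end{itemize}

For small $\nu$ and $\eps_1$, Young's inequality gives
\[
\EE'+c\|g\|_{Y_w}^2\le C\|g\|_Y^2\,\EE .
\]
Take first $w=m^R$. The right side is then at most $C\eps_1^2\|g\|_{Y_w}^2$ and can be absorbed. This proves \eqref{key} for $m^R$, and shows that $\int_0^T\|g\|_Y^2\,dt\le1$ if $\eps_1$ is small. For any other $w$, Gronwall's lemma now gives \eqref{key}.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
We take $p(0)=0$, so that $\|g(0)\|_X=\eps$.

\smallskip
\emph{Step 1. Existence and uniqueness.} Suppose that $F$ and $p$ are defined on $[0,n]$, for an integer $n\ge0$, with $\|g\|_X\le\eps_1$. By \eqref{key} with $w=m^R$ and by \eqref{cons},
\[
|p(n)|+\|F(n)-\mu\|_X\le C\eps,
\]
with $C$ independent of $n$. Lemma \ref{local}(i) and \eqref{ode} extend $F$ and $p$ to $[n,n+1]$, with $\|g\|_X\le C'\eps$ there and $C'$ independent of $n$. If $\eps_0$ is small, then $C'\eps\le\eps_1$ and the induction continues.

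So $F$ is global, and \eqref{key} and \eqref{cons} give \eqref{bound} with $M(t)=M_{p(t)}$. Uniqueness and nonnegativity follow from Lemma \ref{local}(iii).

\smallskip
\emph{Step 2. Decay.} For nondecreasing $\phi>0$, let
\[
\omega(t,v)=\jv^\ell\,\phi\big(\jv^{|\gamma|}+\nu t\big).
\]
Then $\nabla\omega=\theta\omega v$ with $\theta=\ell\jv^{-2}+|\gamma|\jv^{|\gamma|-2}\phi'/\phi$. Hence
\[
0\le\partial_t\log\omega=\nu\phi'/\phi\le\tfrac\nu2\,\theta\jv^{\gamma+2}.
\]
Suppose that $\theta\le\vartheta$ for $|v|\ge R$. Then $w=\omega^R$ satisfies \eqref{adm}. This is clear for $|v|>R$. On $B_R$, the function $\partial_t\log w$ equals its value at $|v|=R$, which is at most $\frac\nu2\la R\ra^{\gamma+2}\le\frac\nu2\jv^{\gamma+2}$.

We use the following choices, where $r=(k-\ell)/|\gamma|$:
\begin{itemize}
\item if $m=\jv^k$, any $\phi$ with $\phi(\tau)\le\tau^r$ and $0\le\tau\phi'/\phi\le r+\frac14$ for $\tau\ge1$;
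\item if $m=e^{\kappa\jv^s}$, the function $\phi(\tau)=\exp(\frac\kappa2\tau^{s/|\gamma|})$, for which we note that $s<|\gamma|$.
\end{itemize}
In both cases \eqref{Rlarge} gives $\theta\le\vartheta$ for $|v|\ge R$, and $\omega/m$ is bounded on bounded time intervals. So $\omega^R$ is admissible. Also $\omega^R\approx\omega$ uniformly, because $\theta$ is uniformly bounded on $B_R$. By \eqref{key} and \eqref{cons},
\begin{equation}\label{weighted}
\|g(t)\|_{H^2_xL^2_v}+|p(t)|\lesssim\Big(\Big\|\frac1{\omega(t)}\Big\|_{L^\infty}+\Big\|\frac{\jv^2}{\omega(t)}\Big\|_{L^2}\Big)\,\|\omega(0)g(0)\|_{H^2_xL^2_v}.
\end{equation}
The left side controls $\|F(t)-\mu\|_{H^2_xL^2_v}$, and the last factor is at most $C\eps$.

In the exponential case, $\omega(t,v)\ge\exp(\frac\kappa4\jv^s+\frac\kappa4(\nu t)^{s/|\gamma|})$, and \eqref{decay} follows.

In the polynomial case, put $r_0=(7/2-\ell)/|\gamma|>0$. Splitting the integral at $|v|=\la t\ra^{1/|\gamma|}$ gives, for $\alpha>r_0$,
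\begin{equation}\label{int}
\big\|\jv^{-\ell}(\jv^{|\gamma|}+\nu t)^{-\alpha}\big\|_{L^\infty}+\big\|\jv^{2-\ell}(\jv^{|\gamma|}+\nu t)^{-\alpha}\big\|_{L^2}\lesssim\la t\ra^{r_0-\alpha}.
\end{equation}
Take $\phi(\tau)=\tau^r$ and $\alpha=r$. Since $r-r_0=(k-7/2)/|\gamma|$, we obtain \eqref{decay}.

\smallskip
\emph{Step 3. The bound \eqref{integrated}.} Since $\|M_p-\mu\|_Y\lesssim|p|$, it suffices by \eqref{bound} to show that $\int_0^\infty|p|^2\,dt\lesssim\eps^2$. If $m$ is exponential or $k>k_*$, this follows from the decay of $p$ in Step 2.

Let $k=k_*$, so that $r=r_0+\frac12$. For $T\ge1$, take
\[
\phi(\tau)=\tau^r\min(\tau/T,\,T/\tau)^{1/4}.
\]
For $\tau\ge\nu T$ we have $\phi(\tau)\gtrsim T^{1/4}\tau^{r-1/4}$. So \eqref{weighted} at time $T$ and \eqref{int} with $\alpha=r-\frac14$ give
\[
|p(T)|^2\lesssim\frac1T\int\min\Big(\frac{\jv^{|\gamma|}}T,\frac T{\jv^{|\gamma|}}\Big)^{1/2}\jv^{2k}\,\|g(0,\cdot,v)\|_{H^2_x}^2\,dv .
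\]
Since $\int_0^\infty\min(\tau/T,T/\tau)^{1/2}\,dT/T=4$ for every $\tau>0$, we get $\int_1^\infty|p|^2\,dT\lesssim\eps^2$. On $[0,1]$ we use $|p|\lesssim\eps$.
\end{proof}

\section{Slowly decaying tails}\label{sec:counter}

A perturbation of size $\eps$ in $X$, located at $|v|\approx\rho$, carries an energy of order $\eps\rho^{7/2-k}$. It takes a time of order $\rho^{|\gamma|}$ to slow down, and during that time the bulk has the wrong temperature. Estimate \eqref{key} makes this rigorous.

\begin{proof}[Proof of Proposition \ref{counter}]
Since $7/2<k<k_*$, we can run the previous sections with
\[
\tfrac{7+\gamma}2<\ell<7-k .
\]
By uniqueness, the solution does not depend on this choice. It suffices to treat small $\eps$ and data with $\|F_0-\mu\|_X\le C\eps$.

Fix a nonzero $\psi\ge0$ in $C_c^\infty(\{1<|v|<2\})$. For large $\rho$, set
\[
g(0)=\eps\rho^{-k-3/2}\psi(v/\rho),\qquad p(0)=-\int g(0)\,e\,dv,\qquad F_0=M_{p(0)}+g(0).
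\]
Then $F_0$ is positive and normalized. Moreover $\|g(0)\|_X+\|F_0-\mu\|_X\lesssim\eps$ and $|p(0)|\approx\eps\rho^{7/2-k}$, uniformly in $\rho$.

The induction in Step 1 of the proof of Theorem \ref{main} used only the smallness of $\|g(0)\|_X$, so it applies with this $p(0)$. Write $\|\cdot\|$ for the norm of $L^2(\T^3\times B_1)$. Estimate \eqref{key} with $w=(\jv^\ell)^R$ gives
\[
\sup_{t\ge0}\|g(t)\|^2+\int_0^\infty\|g(t)\|^2\,dt\lesssim\eps^2\rho^{2(\ell-k)} .
\]
By \eqref{ode} and the Cauchy--Schwarz inequality, $|p(t)-p(0)|\lesssim t^{1/2}\eps\rho^{\ell-k}$. Hence $|p(t)|\ge|p(0)|/2$ for $t\le c\rho^{7-2\ell}$.

By \eqref{Mp}, $\beta(M_p-\mu)=p+O(|p|^2)$, so $\|M_p-\mu\|\gtrsim|p|$. Since $\ell<7/2$, we conclude that for large $\rho$,
\begin{equation}\label{lower}
\|F(t)-\mu\|\ge c|p(t)|-\|g(t)\|\gtrsim\eps\rho^{7/2-k}\qquad\text{for }0\le t\le c\rho^{7-2\ell}.
\end{equation}
Therefore $\int_0^\infty\|F-\mu\|^2\,dt\gtrsim\eps^2\rho^{2(7-k-\ell)}$, which tends to infinity with $\rho$.
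\end{proof}

\begin{rem}
The proof of \eqref{lower} works for every $k>7/2$ and every $\ell\in(\frac{7+\gamma}2,\frac72)$. As $7-2\ell$ can be taken arbitrarily close to $|\gamma|$, the exponent $(k-7/2)/|\gamma|$ in \eqref{decay} cannot be increased.
\end{rem}

\end{document}
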